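\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\BBB}{\mathrm{(BBB)}}

\begin{document}

\title{Recovering an irreducible hyperk\"ahler manifold from a $\BBB$-brane}
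\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a compact $\BBB$-brane, that is, a compact hyperk\"ahler submanifold, of positive dimension in an irreducible hyperk\"ahler manifold $X$. We prove that the metric near $Y$ is determined by $Y$, its normal bundle with its connection, and one component of the curvature along $Y$. For an irreducible holomorphic symplectic manifold, of any dimension and deformation type, these data determine all of $X$, and the curvature component amounts to a class in $H^1(Y,\Sym^3N^*)$.

We deduce that $Y$ is a fixed component of a symplectic involution exactly when this class vanishes, and that it always vanishes when the codimension is small. We also classify the normal holonomy of fixed components, and decide which brane involutions of $Y$ extend to $X$.
\end{abstract}

\centerline{\small AMS Classification 2020: 53C26, 14J42, 14J50}

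\tableofcontents

\section{Introduction}

The branes of Kapustin and Witten \cite{KW} in a hyperk\"ahler manifold are of four types. Those of type $\BBB$ are complex for all three complex structures, while those of type (BAA), (ABA) and (AAB) are complex lagrangian for one of them. Franco, Jardim and Menet \cite{FJM} study branes in irreducible holomorphic symplectic (IHS) manifolds through the involutions that fix them, and transport these \emph{brane involutions} to moduli spaces of sheaves and to mirror manifolds. This point of view raises two questions. Which branes are fixed by an involution? How much of the involution, and of the ambient manifold, can be read from the brane? We answer both for compact $\BBB$-branes of positive dimension.

The general theory of these branes is due to Verbitsky \cite{V95,V96,V98}, who calls them trianalytic subvarieties. He showed that their normalizations are smooth and totally geodesic, and that for a very general complex structure of a twistor family there are no other subvarieties. Precise results have mostly concerned the known deformation types; for instance, fixed loci of symplectic involutions are described in \cite{Mon,KMO}.

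In general, recovering a neighbourhood of a submanifold requires infinitely many data. In complex geometry one meets a new cohomology group at each infinitesimal order \cite{Gri}. In Riemannian geometry, the reflection in a submanifold is an isometry under conditions on all covariant derivatives of the curvature \cite{CV}. Symmetric spaces are an exception, since there the curvature alone decides \cite{Leu}. The uniqueness theorem of Feix and Kaledin \cite{Feix,Kal} for hyperk\"ahler metrics near a complex lagrangian submanifold assumes a circle action.

\medskip

In this article we show that, along a compact $\BBB$-brane $Y$ of positive dimension, an irreducible hyperk\"ahler manifold $X$ behaves in this respect like a symmetric space. Let $N$ be the normal bundle, and let $\gamma$ be the restriction of the Riemann tensor of $X$ to $TY\otimes N\otimes N\otimes N$. Our main result is the following [Theorem \ref{tm rigidity}].
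\begin{quote}
\emph{The hyperk\"ahler manifold $Y$, the bundle $N$ with its connection, and the tensor $\gamma$ determine $X$ near $Y$. They determine $X$ globally among complete simply connected hyperk\"ahler manifolds.}
\end{quote}
There is no restriction on the codimension, so a single K3 surface or two-dimensional torus inside $X$ is enough. For IHS manifolds the data can be made holomorphic: it suffices to know $Y$ with its symplectic form and K\"ahler class, the holomorphic symplectic bundle $N$, and the component $[\gamma]\in H^1(Y,\Sym^3N^*)$ of the Atiyah class of $X$ [Theorem \ref{tm holomorphic}].

In Section \ref{sc involutions} we apply this to involutions of an IHS manifold $X$. A brane involution of $Y$, of any of the four types, extends to $X$ if and only if it lifts to $(N,\gamma)$ [Theorem \ref{tm extension}]. In particular, $Y$ is a fixed component of a $\BBB$-involution if and only if $[\gamma]=0$ [Corollary \ref{co criterion}], and then $Y$ and $N$ alone determine $X$. In that case the restricted holonomy of $N$ is a product of full symplectic groups [Theorem \ref{tm holonomy}]. The condition $[\gamma]=0$ is automatic when $\dim Y$ exceeds an explicit polynomial in the codimension [Theorem \ref{tm large}]. Section \ref{sc examples} contains examples. We make no claim about isolated points or about branes of the three lagrangian types.

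The proof is prepared in Section \ref{sc derivatives}. There the derivatives of the curvature are collected in a formal series, which satisfies Pleba\'nski's second heavenly equation \cite{Ple}. This formalism is not new: it is a version of Penrose's description of curvature jets by symmetric spinors \cite{Pen}, of Kapranov's $L_\infty$-structure \cite{Kap}, and of the harmonic space equations of \cite{GIOS}. We derive the identities that we need. Restricted to a compact brane, they show that two metrics with the same data first differ by a polynomial which Poisson commutes with a family of cubic forms. These cubics satisfy an averaged form of the Jacobi identity of Rozansky--Witten theory \cite{RW,Kap}. The central new step is an algebraic lemma, according to which such a family commutes only with the obvious polynomials [Lemma \ref{lm algebra}].

\section{Preliminaries}

\subsection{Compact $\BBB$-branes}

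Hyperk\"ahler manifolds $(X,g,J_1,J_2,J_3)$ are connected, but are not assumed compact or complete. Dimensions and ranks are complex. An \emph{isomorphism} is an isometry commuting with each $J_\ell$. We call $X$ \emph{irreducible} if its restricted holonomy group acts irreducibly on the tangent space. An IHS manifold is always endowed with a hyperk\"ahler structure; it is compact, simply connected and irreducible \cite{Bea}. A \emph{brane involution} is an isometric involution $i$ with $di\circ J_\ell=\varepsilon_\ell J_\ell\circ di$, and its type records the signs $\varepsilon_\ell$, with B for $+1$ and A for $-1$.

By a \emph{compact $\BBB$-brane} in $X$ we mean a compact hyperk\"ahler manifold $Y$, with $0<\dim Y<\dim X$, and an isometric immersion $\iota:Y\to X$ commuting with each $J_\ell$. By \cite{V96}, this includes the normalization of every irreducible proper trianalytic subvariety of positive dimension in a compact $X$.

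The second fundamental form is bilinear for both $J_1$ and $J_2$, which anticommute, so it is zero. Hence $\iota^*TX=TY\oplus N$ is a parallel decomposition. The \emph{cubic tensor} of the brane is
\[
\gamma:=R|_{TY\otimes N\otimes N\otimes N},
\]
where $R$ is the Riemann tensor of $X$.

Hyperk\"ahler metrics are Ricci-flat, hence real analytic. We use three classical facts on connected analytic Riemannian manifolds.

\begin{theorem}[\cite{KN}, II.10, III.9, VI.6 and VI.7]\label{tm KN}
\leavevmode
\begin{enumerate}
\item The holonomy algebra at a point is spanned by the values of $R$ and of its iterated covariant derivatives at that point.
\item A linear isometry of tangent spaces which preserves $\nabla^lR$ for all $l\geq0$ is the differential of a local isometry.
\item An isometry between connected open subsets of complete simply connected manifolds extends to a global isometry.
\end{enumerate}
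\end{theorem}

\subsection{Frames and curvature}

We recall the spinor description of the curvature \cite{Sal,RW}. Let $\dim X=2n$, and let $E=\CC^{2n}$ and $H=\CC^2$ be the standard representations of $\Sp(n)$ and $\Sp(1)$. They carry symplectic forms $\omega$ and $\epsilon$, and antilinear maps $j$ with $j^2=-1$. One has $\omega(jx,jy)=\overline{\omega(x,y)}$, the Hermitian product is $\langle x,y\rangle=\omega(x,jy)$, and similarly on $H$. A subspace is \emph{quaternionic} if it is stable under $j$.

For a polynomial or formal series $P$ on $E$, let $\partial_eP$ be its derivative along $e\in E$. Define the Hamiltonian field $X_P$, the Poisson bracket and the conjugate of $P$ by
\[
\omega(X_P,e)=\partial_eP,\qquad \{P,Q\}=\omega(X_P,X_Q),\qquad P^\dagger(x)=\overline{P(jx)}.
\]
The map $P\mapsto X_P$ identifies quadratic forms with the complex Lie algebra $\spl(E)$.

Let $\Ff\to X$ be the principal $\Sp(n)$-bundle of quaternionic orthonormal frames. A frame identifies the complexified tangent space with $E\otimes H$. Thus $e\otimes h$ defines a complex horizontal vector field $D_{e,h}$ on $\Ff$, whose conjugate is $D_{je,jh}$. Tensors on $X$ are equivariant functions on $\Ff$, and their covariant derivatives are obtained by applying these fields. On functions from $\Ff$ to polynomials on $E$, the operators $D_{e,h}$ and $\partial_f$ commute, and both are derivations of the bracket.

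The curvature is given by an equivariant function $W_0:\Ff\to\Sym^4E^*$ with $W_0^\dagger=W_0$. Up to a universal non-zero constant,
\[
R(e_1\otimes h_1,\dots,e_4\otimes h_4)=\epsilon(h_1,h_2)\,\epsilon(h_3,h_4)\,\partial_{e_1}\partial_{e_2}\partial_{e_3}\partial_{e_4}W_0.
\]
We normalize $W_0$ so that the structure equation reads
\begin{equation}\label{eq structure}
[D_{e,h},D_{f,h'}]=\epsilon(h,h')\,\Rr_{e,f},\qquad \Rr_{e,f}P=\{\partial_e\partial_fW_0,P\}.
\end{equation}
Here $\Rr_{e,f}=\Rr_{f,e}$ is a vertical vector field, and the second formula holds for \emph{equivariant} functions $P$. The second Bianchi identity is
\begin{equation}\label{eq Bianchi}
D_{e,h}\partial_fW_0=D_{f,h}\partial_eW_0.
\end{equation}
The reality of $W_0$ gives
\begin{equation}\label{eq real}
(\partial_eW_0)^\dagger=-\partial_{je}W_0.
\end{equation}

\subsection{The curvature along a brane}

Given a compact $\BBB$-brane $Y$, fix an orthogonal quaternionic decomposition $E=E_Y\oplus E_N$ of the appropriate dimensions. Let $\Ff_Y\to Y$ be the bundle of frames adapted to $TY\oplus N$. It is a compact manifold immersed in $\Ff$, and the fields $D_{u,h}$ with $u\in E_Y$ are tangent to it.

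For $u,u'\in E_Y$, the quadratic form $\partial_u\partial_{u'}W_0$ on $\Ff_Y$ is the curvature of $TY\oplus N$. So it is the sum of a form $R^Y_{u,u'}$ on $E_Y$ and a form $R^N_{u,u'}$ on $E_N$. Therefore
\begin{equation}\label{eq components}
\partial_uW_0(y+z)=\tfrac13R^Y_{u,y}(y)+R^N_{u,y}(z)+\gamma_u(z)\qquad(y\in E_Y,\ z\in E_N),
\end{equation}
where the cubic forms $\gamma_u$ on $E_N$ are the components of $\gamma$.

For the complex structure $J_1$ one has $T^{1,0}=E\otimes h_1$ and $T^{0,1}=E\otimes jh_1$, with $h_1$ a fixed unit vector. Consider the $(0,1)$-form $\alpha:u\otimes jh_1\mapsto\partial_uW_0$ on $Y$, with values in $\iota^*\Sym^3\Omega^1_X$. Up to a constant, it represents the restriction of the Atiyah class of $X$ \cite{Kap}.

\begin{lemma}\label{lm harmonic}
The form $\alpha$ is harmonic, and so is its orthogonal projection to any parallel subbundle.
\end{lemma}

\begin{proof}
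Take $e,f\in E_Y$ in \eqref{eq Bianchi}. For $h=jh_1$ the identity says that $\bar\partial\alpha=0$. For $h=h_1$, its contraction with the skew form $\omega$ says that $\bar\partial^*\alpha=0$.
\end{proof}

In particular, $\gamma$ is the harmonic representative of a class $[\gamma]\in H^1(Y,\Sym^3N^*)$, which we call the \emph{cubic class} of the brane.

\section{The derivatives of the curvature}\label{sc derivatives}

\subsection{Three identities}

For $h\in H$ we define equivariant functions $W_l=W_l(h):\Ff\to\Sym^{l+4}E^*$ recursively by
\begin{equation}\label{eq first}
\partial_eW_{l+1}=D_{e,h}W_l\qquad\text{for all }e\in E.
\end{equation}
This has a unique solution provided that $\partial_fD_{e,h}W_l$ is symmetric in $e$ and $f$. For $l=0$ the symmetry is \eqref{eq Bianchi}. For $l>0$ the expression equals $D_{e,h}D_{f,h}W_{l-1}$, which is symmetric by \eqref{eq structure}. Note that $W_l$ is a homogeneous polynomial of degree $l$ in $h$. Consider the formal series
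\[
W=\sum_{l\geq0}W_l,\qquad V=\sum_{l\geq0}(l+1)W_l.
\]

\begin{proposition}\label{pr identities}
Suppose that $\epsilon(h,h')=1$, and let $\dot W$ be the derivative of $W(h+th')$ at $t=0$. For all $e,f\in E$,
\begin{gather}
D_{e,h'}\partial_fW-D_{f,h'}\partial_eW+\{\partial_eW,\partial_fW\}=0,\label{eq second}\\
\partial_e\dot W=D_{e,h'}V+\{\partial_eW,V\}.\label{eq third}
\end{gather}
\end{proposition}

\begin{proof}
Put $\Dd_a=D_{a,h}-\partial_a$. If a series $P$ without constant term is killed by every $\Dd_a$, then $P=0$, by induction on the degree. From \eqref{eq first} we get
\[
\Dd_aW=-\partial_aW_0,\qquad \Dd_aV=-\partial_aW,\qquad \Dd_a\dot W=-D_{a,h'}W,
\]
the last formula being the derivative of the first with respect to $h$.

Let $\Theta_{e,f}$ be the left side of \eqref{eq second}. Applying \eqref{eq structure} to $W$ and then differentiating along $f$, we find
\[
\Dd_aD_{e,h'}\partial_fW=-\partial_aD_{e,h'}\partial_fW_0+\{\partial_a\partial_e\partial_fW_0,W\}+\{\partial_a\partial_eW_0,\partial_fW\}.
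\]
The first two terms are symmetric in $e$ and $f$. On the other hand,
\[
\Dd_a\{\partial_eW,\partial_fW\}=-\{\partial_a\partial_eW_0,\partial_fW\}+\{\partial_a\partial_fW_0,\partial_eW\}.
\]
Hence $\Dd_a\Theta_{e,f}=0$ for all $a$, which proves \eqref{eq second}.

Next, \eqref{eq structure} applied to $V$ gives
\begin{align*}
\Dd_aD_{e,h'}V&=-D_{e,h'}\partial_aW+\{\partial_a\partial_eW_0,V\},\\
\Dd_a\{\partial_eW,V\}&=-\{\partial_a\partial_eW_0,V\}-\{\partial_eW,\partial_aW\}.
\end{align*}
So $\Dd_a$ sends the difference of the two sides of \eqref{eq third} to $\Theta_{e,a}=0$.
\end{proof}

\begin{corollary}\label{co jets}
Every iterated horizontal derivative of $W_0$ is obtained from the $W_l(h)$, with $l\geq0$ and $h\in H$, by linear combinations, derivatives $\partial_e$ and Poisson brackets. The formulas are independent of $X$.
\end{corollary}

\begin{proof}
The coefficients of $\dot W$ are linear combinations of values of the $W_l$, by polynomial interpolation. Since $h$ and $h'$ span $H$, equations \eqref{eq first} and \eqref{eq third} express every horizontal derivative of $W_l(h)$ in the required form. Now iterate.
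\end{proof}

\subsection{Averaging along a brane}\label{sc averaging}

Let $Y$ be a compact $\BBB$-brane. Fix a non-zero parallel quaternionic subbundle of $TY$; it will be $TY$ itself except in Theorem \ref{tm large}. Reduce $\Ff_Y$ to the frames adapted to a parallel orthogonal quaternionic decomposition of $TY$ having this subbundle as a summand. The subbundle then corresponds to a fixed subspace $U\subset E_Y$.

By \emph{the flows} we mean the flows on $\Ff_Y$ of the real vector fields in the span of the $D_{u,h}$, with $u\in U$ and $h\in H$. The connection on $TY$ is metric and torsion free, so they preserve the product of the Riemannian volume and the Haar measure. Hence the convex set of probability measures invariant under the flows is non-empty, and it is weakly compact. Choose an extreme point $\nu$ and let $\Qq$ be its support. Then
\begin{equation}\label{eq Stokes}
\int D_{u,h}\varphi\,d\nu=0\qquad(u\in U,\ h\in H,\ \varphi\in C^\infty(\Ff_Y)).
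\end{equation}

Fix an orthonormal basis $u_1,ju_1,\dots,u_m,ju_m$ of $U$. For a unit vector $h$ set
\[
\Box=\sum_b\overline{D_{b,h}}\,D_{b,h}=\sum_{a=1}^m\bigl(D_{ju_a,jh}D_{u_a,h}-D_{u_a,jh}D_{ju_a,h}\bigr),
\]
where $b$ runs through the basis.

\begin{lemma}\label{lm Liouville}
\leavevmode
\begin{enumerate}
\item A continuous function on $\Qq$ which is invariant under the flows is constant.
\item If $\varphi$ is smooth and $\Box\varphi=0$ on $\Qq$, then $D_{u,h'}\varphi=0$ on $\Qq$ for all $u\in U$ and $h'\in H$. In particular $\varphi$ is constant on $\Qq$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may assume that $0<\varphi<1$. Then $\nu=\varphi\nu+(1-\varphi)\nu$ is a sum of invariant measures, and extremality applies.

For (2), the symmetry of $\Rr$ in \eqref{eq structure} gives $\sum_b[D_{b,h},\overline{D_{b,h}}]=0$, so $\Box=\overline\Box$. Integrating $\bar\varphi\,\Box\varphi$ by parts in both ways shows that $D_{b,h}\varphi$ and $\overline{D_{b,h}}\varphi$ vanish on $\Qq$.
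\end{proof}

Take $h'=jh$ and $(e,f)=(u_a,ju_a)$ in \eqref{eq second}, and sum over $a$. By \eqref{eq first}, the part of degree $l+4$ is
\begin{equation}\label{eq Laplace}
\Box W_l=\sum_{a=1}^m\ \sum_{r+s=l}\{\partial_{u_a}W_r,\partial_{ju_a}W_s\}.
\end{equation}
The series $W$ enters the right side only through its derivatives along $U$. For $l=0$, equations \eqref{eq real} and \eqref{eq Stokes} give
\begin{equation}\label{eq Jacobi}
\sum_{a=1}^m\int\{\partial_{u_a}W_0,(\partial_{u_a}W_0)^\dagger\}\,d\nu=0.
\end{equation}

\subsection{Polynomials commuting with the curvature}

Let $\Cc\subset\Sym^3E^*$ be the span of the cubics $\partial_uW_0(q)$, with $u\in U$ and $q\in\Qq$. Its \emph{null space} is
\[
E_0=\{v\in E\mid\partial_vC=0\text{ for all }C\in\Cc\}.
\]
It is quaternionic by \eqref{eq real}. Write $E=E_0\oplus E_1$ with $E_1=E_0^\perp$.

\begin{lemma}\label{lm algebra}
A polynomial $p$ on $E$ with $\{C,p\}=0$ for all $C\in\Cc$ depends only on the component in $E_0$.
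\end{lemma}

\begin{proof}
The elements of $\Cc$ are polynomials on $E_1$. Expanding $p$ in monomials on $E_0$ and taking homogeneous parts, we may replace $E$ by $E_1$. So we assume that $E_0=0$ and that $p\neq0$ is homogeneous of degree $d\geq1$, and seek a contradiction.

\emph{Step 1: a reformulation of \eqref{eq Jacobi}.} Let $\rho$ be the image under $(q,u)\mapsto\partial_uW_0(q)$ of the product of $\nu$ and the counting measure on $\{\pm u_a,\pm ju_a\}$. It is invariant under $\dagger$, its support spans $\Cc$, and $\int\{C,C^\dagger\}\,d\rho=0$. For $x,y\in E$ define $x\circ y\in L^2(\rho;E)$ by
\[
\omega\bigl((x\circ y)(C),z\bigr)=\partial_x\partial_y\partial_zC .
\]
This product is bilinear and symmetric. One has $X_C(x)=\frac12(x\circ x)(C)$ and $(x\circ y)(C^\dagger)=-j\,(jx\circ jy)(C)$. Writing $(\cdot,\cdot)$ for the Hermitian product of $L^2(\rho;E)$, we obtain
\[
\|x\circ y\|=\|jx\circ jy\|,\qquad (x\circ x,\,jx\circ jx)=0.
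\]
The second identity is a complex quartic in $x$. Its polarization is
\begin{equation}\label{eq polar}
\sum\,(x_a\circ x_b,\ jx_c\circ jx_d)=0,
\end{equation}
where $\{a,b\}$ runs through the six pairs in $\{1,2,3,4\}$ and $\{c,d\}$ is the complementary pair. For $(x_1,\dots,x_4)=(v,v,jv,jv)$ it gives
\begin{equation}\label{eq norms}
\|v\circ v\|^2=2\,\|v\circ jv\|^2.
\end{equation}

\emph{Step 2: a maximum of $|p|$.} Let $v$ be a point where $|p|$ is maximal on the unit sphere, and scale $p$ so that $p(v)=-1/d$. For $e\perp v$ and $t\in\CC$,
\[
|p(v+te)|\leq\tfrac1d\,(1+|t|^2|e|^2)^{d/2}.
\]
Hence $\partial_ep(v)=0$ and $|\partial_e^2p(v)|\leq|e|^2$. The first relation and Euler's formula give $X_p(v)=jv$. Let $A$ be the derivative of $X_p$ at $v$, so that $\omega(Ae,f)=\partial_e\partial_fp(v)$. By polarization, $|\partial_e\partial_fp(v)|\leq|e||f|$ for $e,f\perp v$. Moreover $\partial_v\partial_ep(v)=(d-1)\partial_ep(v)=0$. Therefore
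\begin{equation}\label{eq Hessian}
|Ae|\leq|e|\qquad\text{for }e\perp v.
\end{equation}

Since $\{C,p\}=0$, the Hamiltonian fields of $C$ and $p$ are $\omega$-orthogonal and commute. That is, for every $C\in\Cc$,
\begin{equation}\label{eq commute}
\omega(x\circ x,X_p(x))=0,\qquad 2\,x\circ X_p(x)=(dX_p)_x(x\circ x).
\end{equation}
At $x=v$, the first equation says that $v\circ v$ takes values in $v^\perp$, and the second that $2\,v\circ jv=A(v\circ v)$. By \eqref{eq norms} and \eqref{eq Hessian},
\[
2\|v\circ v\|^2=4\|v\circ jv\|^2\leq\|v\circ v\|^2.
\]
Thus $v\circ v=0$, and also $jv\circ jv=0$.

\emph{Step 3: the vector $jv$ is null.} Let $S$ and $T$ be the multiplications by $v$ and by $jv$. They are functions of $C$ with values in $\spl(E)$. Differentiate the second equation in \eqref{eq commute} at $x=v$. As $v\circ v=0$, we obtain
\[
T=AS-SA.
\]
Put $M=\int T^*S\,d\rho$, where $*$ is the Hermitian adjoint. Then $(v\circ e,\,jv\circ jf)=-\omega(Me,f)$. So \eqref{eq polar} for $(v,v,e,f)$ says that $\omega(Me,f)=\omega(e,Mf)$, that is, $M$ is its own adjoint with respect to $\omega$. Both $S$ and $T^*$ lie in $\spl(E)$, so this adjoint is $\int ST^*d\rho$. Consequently
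\[
\int\tr(T^*T)\,d\rho=\tr\Bigl(A\int(ST^*-T^*S)\,d\rho\Bigr)=0.
\]
Hence $T=0$ and $jv\in E_0$, a contradiction.
\end{proof}

\section{Rigidity along a brane}

\subsection{Vanishing of the null space}

We keep the notation of Section \ref{sc averaging}. Irreducibility enters only through the following statement.

\begin{proposition}\label{pr null}
If $X$ is irreducible, then $E_0=0$. Consequently, every polynomial which Poisson commutes with $\Cc$ is constant.
\end{proposition}

\begin{proof}
All equalities below hold on $\Qq$, with $u\in U$ and $v\in E_0$. We first claim that $\partial_u\partial_vW_l=0$ and that $\partial_vW_l$ is constant, for every $l$ and $h$. By homogeneity we may take $h$ of norm one. We know that $\partial_u\partial_vW_0=0$. If $\partial_u\partial_vW_r=0$ for all $u$ and all $r\leq l$, then \eqref{eq Laplace} gives $\Box\partial_vW_l=0$. By Lemma \ref{lm Liouville}, $\partial_vW_l$ is constant and
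\[
\partial_u\partial_vW_{l+1}=D_{u,h}\partial_vW_l=0.
\]
This proves the claim. In particular $\partial_uW$ is a series on $E_1$.

Applying $\partial_v$ to \eqref{eq third} with $e=u$ now gives $\{\partial_uW,\partial_vV\}=0$. Write $\partial_vV=P_0+P_1$, where $P_0$ is a series on $E_0$ and $P_1$ vanishes on $E_0$. Then $\{\partial_uW,P_1\}=0$. Since $P_1$ is constant on $\Qq$, its term of lowest degree commutes with all of $\Cc$. By Lemma \ref{lm algebra} that term is a polynomial on $E_0$, so it is zero. Hence $P_1=0$.

It follows that, for $q\in\Qq$, each $W_l(h)(q)$ is the sum of a polynomial on $E_0$ and a polynomial on $E_1$. Such sums are stable under the operations of Corollary \ref{co jets}. By Theorem \ref{tm KN}(1), the holonomy algebra of $X$ preserves $E_0$ and $E_1$. So $E_0=0$ or $E_0=E$.

If $E_0=E$, the claim gives $\partial_uW_l=0$ for all $l$. Polynomials killed by $\partial_u$ are also stable under those operations, so the holonomy algebra kills $U$. This contradicts irreducibility.
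\end{proof}

\subsection{The main theorem}

The normal exponential map of a brane is a local diffeomorphism near the zero section of $N$. By the \emph{germ of $X$ along $Y$} we mean the germ of the hyperk\"ahler structure pulled back by this map. For an embedded brane it is the usual germ.

\begin{theorem}\label{tm rigidity}
Let $\iota:Y\to X$ and $\iota':Y\to X'$ be compact $\BBB$-branes, with $X$ irreducible. Let $\Phi:N\to N'$ be a parallel isometry of their normal bundles which commutes with $J_1,J_2,J_3$ and carries $\gamma$ to $\gamma'$. Then $\Phi$ is an isomorphism between the germs of $X$ and $X'$ along $Y$.

If $X$ and $X'$ are complete and simply connected, there is a unique isomorphism $F:X\to X'$ with $F\circ\iota=\iota'$ which induces $\Phi$.
\end{theorem}

\begin{proof}
Use $\Phi$ to identify the two bundles of adapted frames, together with their fields $D_{u,h}$. Take $U=E_Y$. For a quantity defined on both manifolds, let $\delta$ denote its value for $X'$ minus its value for $X$. By \eqref{eq components}, the hypotheses say that $\partial_u\delta W_0=0$ for all $u\in U$.

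Fix a unit vector $h$ and suppose that $\partial_u\delta W_r=0$ on $\Qq$ for all $u$ and all $r\leq l$. By \eqref{eq Laplace}, $\Box\,\delta W_l=0$ on $\Qq$. Lemma \ref{lm Liouville} shows that $\delta W_l$ is constant on $\Qq$, and that
\[
\partial_u\delta W_{l+1}=D_{u,h}\delta W_l=0
\]
there. By induction and homogeneity, for every $h$ the series $\delta W$ is constant on $\Qq$ and satisfies $\partial_u\delta W=0$.

Now subtract the equations \eqref{eq third} for $X$ and $X'$, with $e=u$. The terms $\partial_u\delta\dot W$ and $D_{u,h'}\delta V$ vanish on $\Qq$, and we are left with
\[
\{\partial_uW,\delta V\}=0\qquad\text{on }\Qq.
\]
If $\delta V\neq0$, its term of lowest degree is a homogeneous polynomial of degree at least $4$ commuting with $\Cc$. Proposition \ref{pr null} excludes this. Hence $\delta W=0$ on $\Qq$, for all $h$.

Choose $q\in\Qq$, lying over $y\in Y$. By Corollary \ref{co jets}, the linear isometry $\mathrm{id}\oplus\Phi_y$ preserves all covariant derivatives of the curvature. By Theorem \ref{tm KN}(2) it is the differential of a local isometry $F$. This map commutes with the parallel tensors $J_\ell$, because it does so at one point. Since $Y$ is totally geodesic and $\Phi$ is parallel, $F\circ\iota=\iota'$ and $dF=\mathrm{id}\oplus\Phi$ near $y$.

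Thus, in normal exponential coordinates, $F$ is the map $\Phi$. This map is analytic, and it is an isomorphism near $y$, so it is an isomorphism on a connected neighbourhood of the zero section. The global statement follows from Theorem \ref{tm KN}(3). Uniqueness holds because an isometry is determined by its value and differential at a point.
\end{proof}

\subsection{A holomorphic formulation}

We now work in the complex structure $J_1$. Let $\kappa$ be the class of the K\"ahler form $\omega_1$, and let $\sigma=\omega_2+\sqrt{-1}\,\omega_3$. The form $\sigma$ makes $N$ a holomorphic symplectic bundle.

\begin{theorem}\label{tm holomorphic}
Let $Y\to X$ and $Y'\to X'$ be compact $\BBB$-branes in IHS manifolds. Suppose that there are
\begin{enumerate}
\item a biholomorphism $f:Y\to Y'$ which preserves the restrictions of $\sigma$ and $\kappa$, and
\item an isomorphism $\psi:N\to f^*N'$ of holomorphic symplectic bundles which preserves the cubic classes.
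\end{enumerate}
Then $f$ extends to an isomorphism $X\to X'$.
\end{theorem}

\begin{proof}
By the uniqueness of the Ricci-flat metric in a K\"ahler class, $f$ is an isomorphism of hyperk\"ahler manifolds. We identify $Y'$ with $Y$. The curvatures of $N$ and $N'$ are of type $(1,1)$ for every $J_\ell$, so their contractions with $\omega_1$ vanish. By the Bochner formula, $\psi$ is parallel.

Write its polar decomposition as $\psi=\Phi\,e^s$. Here $\Phi$ is parallel, unitary and symplectic, so it commutes with $j$. The endomorphism $s$ is parallel, Hermitian and infinitesimally symplectic, so $sj=-js$. Identify $N'$ with $N$ through $\Phi$. By Lemma \ref{lm harmonic} and the uniqueness of harmonic representatives,
\[
\gamma_u(z)=\gamma'_u(e^sz).
\]
Applying $\dagger$ and using \eqref{eq real}, we also get $\gamma_u(z)=\gamma'_u(e^{-s}z)$. So $\gamma'$ is fixed by $e^{2s}$. Since $s$ acts diagonalizably with real eigenvalues, $\gamma'$ is fixed by $e^s$. Hence $\gamma=\gamma'$, and Theorem \ref{tm rigidity} applies to $\Phi$.
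\end{proof}

\section{Branes and involutions}\label{sc involutions}

In this section $\iota:Y\to X$ is a compact $\BBB$-brane of codimension $c$ in an IHS manifold.

\subsection{Extension of brane involutions}

\begin{theorem}\label{tm extension}
Let $i$ be a brane involution of $Y$, or the identity, with signs $\varepsilon_\ell$. Let $\tilde\imath$ be an involution of $N$ covering $i$, which preserves the metric and the connection and satisfies $\tilde\imath J_\ell=\varepsilon_\ell J_\ell\tilde\imath$. Then $(i,\tilde\imath)$ is induced by an isometry $\hat\imath$ of $X$ if and only if it preserves $\gamma$. In that case $\hat\imath$ is unique, $\hat\imath^{\,2}=\mathrm{id}$, and $\hat\imath$ has the same signs as $i$.
\end{theorem}

\begin{proof}
An isometry preserves the curvature, so the condition is necessary. Conversely, let $X'$ be $X$ with the complex structures $\varepsilon_\ell J_\ell$. Then $\iota\circ i:Y\to X'$ is a compact $\BBB$-brane, and Theorem \ref{tm rigidity} applied to $\tilde\imath$ gives $\hat\imath$. Its square fixes a point and the tangent space there, so it is the identity.
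\end{proof}

\begin{corollary}\label{co criterion}
The following conditions are equivalent:
\begin{enumerate}
\item $\iota(Y)$ is a component of the fixed locus of a $\BBB$-involution of $X$;
\item $\gamma=0$;
\item $[\gamma]=0$ in $H^1(Y,\Sym^3N^*)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma \ref{lm harmonic}. Apply Theorem \ref{tm extension} with $i=\mathrm{id}$ and $\tilde\imath=-1$, which sends $\gamma$ to $-\gamma$. If $\hat\imath$ exists, its fixed component containing the compact set $\iota(Y)$ is a connected manifold of dimension $\dim Y$, so it equals $\iota(Y)$.
\end{proof}

\subsection{The normal holonomy of a fixed component}

\begin{theorem}\label{tm holonomy}
If $\gamma=0$, then the restricted holonomy group of $N$ is a product $\Sp(k_1)\times\dots\times\Sp(k_r)$ acting by the sum of the standard representations, with $2(k_1+\dots+k_r)=c$.
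\end{theorem}

\begin{proof}
Take $U=E_Y$. In each frame, the holonomy algebra of $N$ is a real subalgebra $\mathfrak h$ of $\spl(E_N)$. It is invariant under the flows, hence constant on $\Qq$. By \eqref{eq components} with $\gamma=0$, every $\mathfrak h$-invariant polynomial on $E_N$ commutes with $\Cc$, so it is constant by Proposition \ref{pr null}. Let $G$ be the closure of the restricted holonomy group. It is compact and connected, and it has no non-constant invariant polynomial on $E_N$.

Let $v$ be a highest weight vector of an irreducible summand of $E_N$, of weight $\lambda$. Then $\lambda\neq0$, since there is no invariant linear form, and $jv$ has weight $-\lambda$. If $2\lambda$ is not a root, the vector $x=v+jv$ satisfies $\langle\xi x,x\rangle=0$ for every $\xi$ in the Cartan subalgebra and for every root vector $\xi$. By \cite{KeN}, the orbit of $x$ under the complexification of $G$ is then closed. An invariant polynomial separates it from the origin, which is a contradiction.

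So $2\lambda$ is a dominant root which is twice a weight. It is therefore the highest root of a simple factor of type $C_k$, $k\geq1$, and the summand is the standard representation of that factor. No factor occurs for two summands, since the symplectic pairing between them would be an invariant polynomial. Thus $G$ is the stated product. Finally, $\mathfrak h$ contains the derived algebra of $\mathrm{Lie}(G)$, so $\mathfrak h=\mathrm{Lie}(G)$.
\end{proof}

\begin{corollary}\label{co stable}
Let $Y$ be a simply connected fixed component, of positive dimension, of a $\BBB$-involution. Then $N=N_1\oplus\dots\oplus N_r$, where the $N_a$ are pairwise non-isomorphic slope-stable symplectic bundles. The automorphisms of the hyperk\"ahler manifold $X$ which fix $Y$ pointwise form a group $(\ZZ/2\ZZ)^r$.
\end{corollary}

\begin{proof}
The summands of Theorem \ref{tm holonomy} are defined globally, and they carry inequivalent irreducible Hermite--Einstein connections. By Theorem \ref{tm rigidity}, the group in question is the centralizer of the holonomy group in $\Sp(c/2)$, which is $\{\pm1\}^r$.
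\end{proof}

\subsection{Branes of small codimension}

\begin{lemma}\label{lm rank}
Let $B\subset\iota^*\Sym^3\Omega^1_X$ be a parallel subbundle stable under $\dagger$, and let $\alpha_B$ be the projection of $\alpha$ to $B$. Then $\alpha_B$ vanishes on a parallel quaternionic subbundle of $TY$ of corank at most $\rk B$.
\end{lemma}

\begin{proof}
The form $\omega$ induces a parallel skew form $\beta$ on $B$, normalized so that $\beta(C,C^\dagger)=-|C|^2$. Put $\theta(u,u')=\beta(\alpha_B(u),\alpha_B(u'))$. By Lemma \ref{lm harmonic}, this is a $\bar\partial$-closed $(0,2)$-form on $Y$. By \eqref{eq real},
\[
\theta(u,ju)=|\alpha_B(u)|^2,\qquad\theta(ju,ju')=\overline{\theta(u,u')}.
\]
As $Y$ is Ricci-flat, its harmonic $(0,2)$-forms are the parallel ones. So the harmonic part $\theta_0$ of $\theta$ is its orthogonal projection to the parallel forms, and it satisfies the same reality condition. Its kernel $K$ is therefore parallel and quaternionic.

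If $2l>\rk B$, then $\theta^l=0$. The parallel form $\theta_0^l$ is then $\bar\partial$-exact, hence zero. So $K$ has corank at most $\rk B$. The symplectic form of $K$, extended by zero, is parallel and orthogonal to $\theta_0$, so it is $L^2$-orthogonal to $\theta$. This says that the integral of $|\alpha_B|_K|^2$ over $Y$ is zero.
\end{proof}

\begin{theorem}\label{tm large}
Set $s=\binom{c+2}{3}$ and $t=\binom{c+1}{2}$. Suppose that $\dim Y>s(1+t)$, or that $Y$ is irreducible and $\dim Y>s$. Then $\iota(Y)$ is a component of the fixed locus of a $\BBB$-involution. In particular it is smooth.
\end{theorem}

\begin{proof}
Suppose that $\gamma\neq0$. Lemma \ref{lm rank} for $B=\Sym^3N^*$ gives a subbundle $K_1$ on which $\gamma$ vanishes. Its orthogonal complement $L$ in $TY$ satisfies $0<\rk L\leq s$. If $Y$ is irreducible, then $L=TY$ and $\dim Y\leq s$.

In general, apply the lemma again with $B=L^*\otimes\Sym^2N^*$, which gives a subbundle $K_2$ of corank at most $st$. If $\dim Y>s+st$, then $K_1\cap K_2\neq0$. Use this subbundle as $U$ in Section \ref{sc averaging}, with frames adapted to $L$ as well. Let $u\in U$ and $v\in L$. Then $R^N_{u,v}=0$ because $u\in K_2$. Also $R^Y_{u,v}=0$, because $u$ and $v$ lie in orthogonal parallel subbundles of $TY$. Hence $\partial_v\partial_uW_0=0$, so $L\subset E_0$. This contradicts Proposition \ref{pr null}.

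Under either hypothesis we conclude that $\gamma=0$, and Corollary \ref{co criterion} applies.
\end{proof}

\section{Some examples}\label{sc examples}

A symplectic involution on a manifold of $\mathrm{K3}^{[2]}$-type fixes a K3 surface and $28$ points \cite{Mon}; for the natural involutions see also \cite[Section 2.5]{FJM}. The surface and its normal bundle remember the fourfold.

\begin{example}
Let $(X,i,\kappa)$ be a manifold of $\mathrm{K3}^{[2]}$-type with a symplectic involution and an invariant K\"ahler class, and let $S$ be the fixed K3 surface. Then the normal bundle $N$ of $S$ is slope-stable with respect to $\kappa|_S$. Two such triples are isomorphic if and only if the triples $(S,N,\kappa|_S)$ are isomorphic.
\end{example}

\begin{proof}
For the Ricci-flat metric of class $\kappa$, the map $i$ is a $\BBB$-involution. Stability is Corollary \ref{co stable} with $c=2$. Suppose that the triples $(S,N,\kappa|_S)$ are isomorphic. The normalized symplectic forms of the two surfaces agree up to a factor of modulus one, which we absorb in the symplectic form of one fourfold. Since $N$ has rank two, the bundle isomorphism can be scaled to be symplectic. Both cubic classes vanish, so Theorem \ref{tm holomorphic} applies. The resulting isometry intertwines the involutions, because it intertwines their differentials along $S$.
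\end{proof}

The cubic class need not vanish.

\begin{example}
Let $X$ be the variety of lines of a smooth cubic fourfold
\[
P(x_0,x_1,x_2)+Q(x_3,x_4,x_5)=0,
\]
and let $Y$ be the abelian surface of lines joining the plane cubics $P=0$ and $Q=0$. Then $Y$ is a $\BBB$-brane with $[\gamma]\neq0$.
\end{example}

\begin{proof}
Multiplication of $x_3,x_4,x_5$ by a primitive cube root of unity induces a symplectic automorphism of order three whose fixed locus is $Y$ \cite{Nam}. It is an isometry for the Ricci-flat metric in the Pl\"ucker class. Its eigenspaces split $N$ into two parallel line bundles, so the holonomy of $N$ is abelian. Now use Theorem \ref{tm holonomy}.
\end{proof}

\begin{remark}
Irreducibility cannot be dropped from Theorem \ref{tm rigidity}. The brane $Y\times\{z\}$ in $Y\times Z$ has trivial normal bundle and $\gamma=0$, whatever $Z$ is.

Products also show how $\gamma$ carries information beyond the normal bundle. Let $a,b>0$ with $a+b=1$. The diagonal of $(Y,ag)\times(Y,bg)$ is isometric to $(Y,g)$, and its normal bundle is identified with $TY$ by $v\mapsto(bv,-av)/\sqrt{ab}$. Under this identification,
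\[
\gamma=\frac{b-a}{\sqrt{ab}}\,R^Y .
\]
So, if $Y$ is not flat, the cubic tensor recovers $a/b$, and it vanishes exactly when the exchange of the factors is an isometry.
\end{remark}

\end{document}
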